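\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
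\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the integrality of representations of finite linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An old question asks whether every complex representation of a finite group of
exponent $g$ can be written with matrices over $\Z[\zeta_g]$. The answer is
known to be positive for solvable groups, and the question has been reduced to
quasisimple groups. We show that the answer is positive for $\GL_n(q)$,
$\SL_n(q)$, $\GU_n(q)$, $\SU_n(q)$ and all their central quotients, for every
$n\geq 3$ and every odd $q$.
\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification: Primary 20C10;
Secondary 20C33.}

\section{Introduction}\label{sec1}

By Brauer's theorem, every complex representation of a finite group of exponent
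$g$ can be realized over $K=\Q(\zeta_g)$. One expects that it can even be
realized over the ring of integers $\Z[\zeta_g]$. The problem has its origin in
work of Burnside and Schur on integral representations; see \cite[\S75]{CR} and
\cite{CRW}. Invariant lattices always exist, but they need not be free, and the
obstruction is their Steinitz class in the class group of $K$. For groups of
Lie type the character fields are arbitrarily large, so one cannot appeal to
small class numbers. In this paper we solve the problem for the linear and
unitary groups in odd characteristic.

We use the method by which Geck \cite{Geck}, building on Ohmori \cite{Ohm},
bounded the Schur indices of cuspidal unipotent characters. It rests on two
facts. The given character occurs exactly once in a generalized Gelfand--Graev
representation, and a suitable torus element moves the inducing linear
character just as a Galois automorphism does. In \cite{Geck} these facts serve
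to shrink a field of definition. Here they will determine an ideal class.

The link is a bilinear form $B$, invariant up to the transpose-inverse
automorphism (cf.\ Gow \cite{Gow}). A lattice of Steinitz class $\fa$ has
discriminant $\fa^2\det B$. Multiplicity one allows us to normalize $B$
(Section~\ref{sec2}). We then construct a lattice whose discriminant is Galois
invariant (Sections~\ref{sec3} and~\ref{sec4}). Finally, the action of the
torus on the characters of root subgroups shows that $\det B$ is essentially a
square (Section~\ref{sec5}). Since Galois invariant ideals of $K$ are
principal, the lattice is free.

Three further ideas are borrowed. Realizing Galois conjugation by the Morita
equivalences of Bonnaf\'e--Rouquier is familiar from the study of Morita
Frobenius numbers \cite{FK}. The use of maximal integral lattices is classical;
see Feit \cite{Feit}. Computing the determinant of an invariant form by
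restriction to a Sylow subgroup is due to Nebe--Parker \cite{NP} and
Hoyer--Nebe \cite{HN}.

To our knowledge, the position is now as follows.
\begin{itemize}
\item[(1)] The answer is positive for solvable groups; see Cliff, Ritter and
Weiss \cite{CRW}.
\item[(2)] It is positive for all finite groups if it is so for the quasisimple
ones; see Knapp and Schmid \cite{KS}.
\item[(3)] For sporadic and alternating groups see Riese and Schmid \cite{RS},
and for $\SL_2(q)$ see Riese \cite{Riese}.
\item[(4)] Let $q$ be odd and $n\geq3$. The answer is positive for every
central quotient of every group between $\SL_n(q)$ and $\GL_n(q)$, or between
$\SU_n(q)$ and $\GU_n(q)$. In particular it is positive for the simple groups
$\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$. This is Theorem~\ref{main}.
\end{itemize}
We know of no earlier result covering a family of simple groups of Lie type of
unbounded rank. The question for arbitrary finite groups is not settled here.
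We do not treat:
\begin{itemize}
\item the linear and unitary groups in characteristic $2$;
\item the other Lie types, and exceptional covering groups.
\end{itemize}
Remark~\ref{final} indicates where our hypotheses enter.

\section{Generalized Gelfand--Graev representations and invariant forms}
\label{sec2}

In this section we attach to an irreducible representation a bilinear form and
a semilinear operator, and normalize both. General references for finite
groups of Lie type are \cite{Carter} and \cite{CE}.

Let $q$ be a power of an odd prime $p$, let $n\geq3$ and
$\bG=\GL_n(\overline{\F}_p)$. Put $\iota(x)=J\,{}^tx^{-1}J$, where $J$ is the
antidiagonal permutation matrix. Let $F$ be the map raising matrix entries to
the $q$th power (linear case), or its composite with $\iota$ (unitary case).
Set $\tG=\bG^F$ and $G_0=\SL_n(\overline{\F}_p)^F$, and fix a group $G$ with
$G_0\leq G\leq\tG$. Let $\tT$ be the diagonal subgroup of $\tG$, let
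$T=\tT\cap G$, and let $U$ be the upper unitriangular subgroup of $G$. Note
that $\tG=G\tT$.

Fix a central subgroup $Z$ of $G$. Let $g$ be the exponent of $G/Z$, let
$K=\Q(\zeta_g)$ and $O=\Z[\zeta_g]$. For a prime $\fl$ of $K$, we write
$K_\fl$, $O_\fl$ for the completions and $v_\fl$ for the valuation. Fix
$\chi\in\Irr(G)$ trivial on $Z$, of degree $d$, and a $KG$-module $V$ affording
it. Lattices in $V$ or in $V_\fl=K_\fl\otimes V$ are understood to be
$G$-stable and of full rank.

Call a fractional ideal of $K$ \emph{invariant} if it is stable under
$\Gal(K/\Q)$. Invariant ideals are principal, because the product of the primes
above a rational prime $\ell$ is generated by $\ell$ or by $1-\zeta_{\ell^k}$
for suitable $k$. An ideal whose square is invariant is itself invariant.

Let $\tau$ be the automorphism of $\Q^{\rm ab}$ that inverts the roots of unity
of $p$-power order and fixes those of order prime to $p$. Choose
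$\tilde\chi\in\Irr(\tG)$ above $\chi$. Then
\begin{equation}\label{eq1}
\tilde\chi^\tau=\tilde\chi\qquad\text{and}\qquad
\tilde\chi\circ\iota=\overline{\tilde\chi}.
\end{equation}
The first equation holds because $\tilde\chi$ is a rational linear combination
of Deligne--Lusztig characters \cite{LS}. The second holds because $\iota(x)$
is conjugate to $x^{-1}$ in $\bG$, and centralizers in $\bG$ are connected.

\begin{defn}[Kawanaka \cite{Kaw}]
Let $f$ be an $F$-fixed nilpotent element of $\mathfrak{gl}_n$. Let $\lambda$ be
a Dynkin cocharacter for $f$, defined over $\F_q$, with weight spaces $\fg_j$;
we choose the sign so that $f\in\fg_{-2}$. Put
\[
H=\Bigl(1+\bigoplus_{j\geq1}\fg_j\Bigr)^F,\qquad
N=\Bigl(1+\bigoplus_{j\geq2}\fg_j\Bigr)^F .
\]
Given a non-trivial additive character $\psi$ of $\F_q$, the formula
$\varphi(x)=\psi(\operatorname{tr}(f(x-1)))$ defines a linear character of $N$.
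We have $\Ind_N^H\varphi=r\eta$, where $\eta\in\Irr(H)$ has degree
$r=[H:N]^{1/2}$, a power of $q$. The generalized Gelfand--Graev characters of
$G$ and $\tG$ are $\Gamma_f=\Ind_H^G\eta$ and
$\widetilde\Gamma_f=\Ind_H^{\tG}\eta$.
\end{defn}

\begin{thm}[Kawanaka; see \cite{Kaw} and {\cite[\S4.2]{CS}}]\label{mult}
Every irreducible character of $\tG$ has multiplicity $1$ in some
$\widetilde\Gamma_f$.
\end{thm}

Choose such an $f$ for $\tilde\chi$, and let $e\in KN$ be the idempotent of
$\varphi$. By Frobenius reciprocity, after replacing $f$ by a $\tG$-conjugate
we may assume:
\begin{equation}\label{eq2}
\text{$\chi$ is the only constituent of $\tilde\chi|_G$ whose restriction to
$N$ contains $\varphi$.}
\end{equation}
Moreover, $W=eV$ is an absolutely simple $KH$-module of \emph{odd} dimension
$r$.

Let $i\in\overline{\F}_p$ be a square root of $-1$, and put
$y_0=\operatorname{diag}(i^{n-1},i^{n-3},\ldots,i^{1-n})$. The second half of
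the next lemma is the torus argument of \cite[\S2 and Lemma~4.1]{Geck}; for
related statements see \cite{Tur} and \cite{SFV}.

\begin{lem}\label{autos}
There are $a\in\tT$, $y\in\{1,y_0\}$ and $h_1,h_2\in G$ with the following
property. Put $\alpha=\Int(a)\circ\iota$ and $\delta=\Int(y)$. Then each of
$\alp{}ha_1=\Int(h_1)\circ\alpha$ and $\delta_1=\Int(h_2)\circ\delta$ stabilizes
$H$ and $N$ and carries $\varphi$ to $\varphi^{-1}$.
\end{lem}

\begin{proof}
It suffices that $\alpha_1$ and $\delta_1$ send $f$ to $-f$. Indeed, they can
then be adjusted by rational unipotent elements centralizing $f$ so as to fix
$\lambda$, and they preserve the trace form.

The elements $d\iota(f)$ and $-f$ have the same Jordan type, so they are
conjugate under $\tG=G\tT$. This gives $a$ and $h_1$.

The $G_0$-classes in the geometric class of $f$ are parametrized by
$H^1(F,A)$, where $A$ is the component group of the centralizer of $f$ in
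$\SL_n$. The order of $A$ divides the size of each Jordan block of $f$. The
torus element $\lambda(i)$ sends $f$ to $-f$. So the class of $-f$ corresponds
to the image of
\[
\lambda(i)^{-1}F(\lambda(i))=\lambda(-1)^{(q-1)/2}.
\]
If some block has odd size, then $|A|$ is odd and this image is trivial; take
$y=1$. Otherwise $n$ is even and $\lambda(-1)=-1=y_0^2$. Then
$y_0^{-1}F(y_0)=\lambda(-1)^{(q-1)/2}$, so $y_0fy_0^{-1}$ is $G_0$-conjugate
to $-f$; take $y=y_0$.
\end{proof}

We record that $\alpha(y)=y$ and $y^2=\pm1\in G_0$. So $\delta^2=1$, and
$\alpha$, $\delta$ are commuting automorphisms of $G$. Also
$\alpha^2=\Int(z)$ with $z=a\,\iota(a)\in G_0$.

\begin{exmp}
If $f$ is regular, then $N=H=U$ and $W$ is the line of Whittaker vectors.
Conjugation by $y_0$ inverts every simple root subgroup, so it acts on
$\varphi$ exactly as $\tau$ does. This is the situation of \cite{Ohm}.
\end{exmp}

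By \eqref{eq1} and Lemma~\ref{autos}, both $\overline\chi\circ\alpha_1$ and
$\chi^\tau\circ\delta_1$ are constituents of $\tilde\chi|_G$ containing
$\varphi$. By \eqref{eq2} they are equal to $\chi$. Hence $V$ carries a
non-degenerate bilinear form $B$ and a $\tau$-semilinear bijection $\Theta$
such that
\[
B(xv,\alpha(x)w)=B(v,w),\qquad \Theta(xv)=\delta(x)\Theta(v)
\qquad(x\in G,\ v,w\in V).
\]
By Schur's lemma there are $c,c'\in K^\times$ with
\[
\Theta^2=c,\qquad B(\Theta v,\Theta w)=c'\,\tau(B(v,w)).
\]
They satisfy $\tau(c)=c$ and $c^2=c'\tau(c')$.

Put $B_1(v,w)=B(v,h_1^{-1}w)$ and $\Theta_1=h_2\Theta$. By Lemma~\ref{autos},
$e$ is self-adjoint for $B_1$ and commutes with $\Theta_1$. In particular,
$B_1$ is non-degenerate on $W$.

\begin{prop}\label{normal}
We can scale $B$ and $\Theta$ so that:
\begin{itemize}
\item[\rm(a)] the determinant of $B_1$ on $W$ is a square;
\item[\rm(b)] $c$ and $c'$ are roots of unity, and there is a sign
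$\varepsilon$ such that $c'\equiv\varepsilon c \pmod\fp$ for every prime $\fp$
of $K$ above $p$.
\end{itemize}
\end{prop}

\begin{proof}
Since $r$ is odd, we can achieve (a) by scaling $B$. Choose a basis of $W$ with
Gram determinant $1$. From the definitions,
\[
B_1(\Theta_1v,\Theta_1w)=c'\,\tau(B_1(v,hw))
\]
for some $h\in G$. Now $e$ is self-adjoint for both sides of this equation, so
$h$ commutes with $e$ on $V$. Its determinant on $W$ is a root of unity.
Comparing Gram determinants on $W$, we see that $c'^{\,r}$, and hence $c'$, is
a square times a root of unity.

Multiplying $\Theta$ by $u$ multiplies $c'$ by $u^2$. So we may assume that
$c'$ is a root of unity, and then so is $c$. Finally $(c'/c)\,\tau(c'/c)=1$,
which forces $c'/c$ to be $\pm1$ times a root of unity of $p$-power order.
\end{proof}

This normalization is kept from now on. For a lattice $L$ in $V$ or $V_\fl$,
let $L^\#$ be the lattice of all $w$ such that $B(L,w)$ is integral. By Schur's
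lemma, $B(w,v)=\zeta B(v,zw)$ for a constant $\zeta$, and taking determinants
shows that $\zeta$ is a root of unity. Hence left and right duals agree, and
$L^{\#\#}=L$.

Let $\fd(L)$ be the fractional ideal generated by the Gram determinants of
$d$-tuples in $L$. If $L\subseteq V_\fl$ and $L\subseteq L^\#$, then
$v_\fl(\fd(L))=\length(L^\#/L)$.

\section{Primes different from the characteristic}\label{sec3}

Throughout this section $\ell\neq p$ is a prime. Let
$\widetilde K=\Q(\zeta_{|\tG|})$. Let $\Sigma_\ell$ be the group of
automorphisms of $\widetilde K$ fixing the roots of unity of $\ell$-power
order. It acts transitively on the primes above $\ell$. For such a prime
$\tilde\fl$, let $\cO$ be the corresponding complete valuation ring.

\begin{lem}\label{morita}
For $\sigma\in\Sigma_\ell$ there is an $\cO$-linear self-equivalence $\Psi$ of
the category of finitely generated $\cO\tG$-modules which acts on characters as
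$\sigma$. It preserves the $\cO$-length of finite modules.
\end{lem}

\begin{proof}
Let $s$ be a semisimple $\ell'$-element of the dual group, and let $b_s$ be the
corresponding central idempotent of $\cO\tG$. The centralizer of $s$ is a Levi
subgroup. Let $\mathbf M\leq\bG$ be dual to it, and let $\hat s$ be the linear
character of $M=\mathbf M^F$ defined by $s$. By Bonnaf\'e--Rouquier
\cite[Th\'eor\`eme~B$'$]{BR}, the sum $\cO Mb_1$ of the unipotent blocks of $M$
is Morita equivalent to $\cO\tG b_s$, by an equivalence inducing
$\xi\mapsto\pm R_{\mathbf M}^{\bG}(\hat s\xi)$ on characters.

Suppose that $\sigma$ raises $\ell'$-roots of unity to the $k$th power. Then
$s^k$ has the same centralizer as $s$. So we obtain an equivalence between
$\cO\tG b_s$ and $\cO\tG b_{s^k}$ which sends
$\pm R_{\mathbf M}^{\bG}(\hat s\xi)$ to
$\pm R_{\mathbf M}^{\bG}(\hat s^k\xi)$.

The irreducible characters $\xi$ of $\cO Mb_1$ are rational linear combinations
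of characters $R_{\mathbf S}^{\mathbf M}(\theta)$ with $\theta$ of $\ell$-power
order \cite{LS}. So they are fixed by $\sigma$. As Lusztig induction commutes
with $\sigma$, our equivalence acts on characters as $\sigma$. Let $\Psi$ be
the sum of these equivalences over the classes of elements $s$.

Now $\Psi$ preserves character degrees and commutes with the decomposition map,
which is surjective. Hence it preserves the dimensions of simple modules.
\end{proof}

\begin{prop}\label{ell}
There is an integer $d_\ell$ such that, for every prime $\fl$ of $K$ above
$\ell$, some lattice $L_\fl\subseteq V_\fl$ satisfies
$v_\fl(\fd(L_\fl))=d_\ell$. If $\ell\nmid|G|$, we can take $d_\ell=0$.
\end{prop}

\begin{proof}
Since $H$ is a $p$-group, $O_\fl He$ is the full endomorphism ring of an
$H$-stable lattice $\Lambda$ in $W_\fl$. All such lattices are multiples of
$\Lambda$. So the dual of $\Lambda$ under $B_1$ is $\fl^j\Lambda$ for some $j$,
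and the Gram determinant of $\Lambda$ has valuation $-jr$. By
Proposition~\ref{normal}(a), $j$ is even. Thus we may take $\Lambda$ to be
self-dual. Put
\[
L=L_\fl=O_\fl G\,\Lambda .
\]
Let $e_0$ be a primitive idempotent of $O_\fl He$. Then $e_0V_\fl$ is a line,
on which $e_0O_\fl Ge_0$ acts by integers. So $e_0L=e_0\Lambda$ and
$eL=\Lambda$. Since $e$ is self-adjoint for $B_1$, we have
\[
L^\#=\{w\in V_\fl\mid exw\in\Lambda\text{ for all }x\in G\}.
\]
Hence $L^\#$ is the largest lattice with $e_0$-part $e_0\Lambda$, and it
contains $L$. We have to show that $\length(L^\#/L)$ depends only on $\ell$.

The projective module $P=O_\fl Ge_0$ affords $\Gamma_f$, in which $\chi$ occurs
once. Let $e_\chi$ be the central idempotent of $\chi$. We can identify
$e_\chi K_\fl P$ with $V_\fl$ in such a way that $e_\chi P=L$. Put
$L'=P\cap V_\fl$.

The module $V_\fl/L'$ embeds in $K_\fl P/P$, whose socle is isomorphic to the
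head of $P$. So $e_0$ kills no non-zero submodule of $V_\fl/L'$. This means
that $L'$ is the largest lattice with $e_0$-part $e_0L'$. Hence
$L'=\fl^mL^\#$, where $m$ is defined by $e_0L'=\fl^me_0L$. As $L$ is generated
by $e_0L$, the annihilator of $L/L'$ in $O_\fl$ is $\fl^m$. We conclude that
\begin{equation}\label{eq3}
\length(L^\#/L)=dm-\length(L/L').
\end{equation}
If $\ell\nmid|G|$, then $L'=L$ and the right side is $0$. In general it remains
to prove that the length and the exponent $m$ of $L/L'$ do not depend on $\fl$.

Choose $\tilde\fl$ above $\fl$, and let $\widetilde P$ be the projective
$\cO\tG$-module affording $\widetilde\Gamma_f$. For $X\subseteq\Irr(\tG)$ with
central idempotent $e_X$, put
\[
Q(X,\tilde\fl)=e_X\widetilde P/(\widetilde P\cap e_X\widetilde P).
\]
Let $X$ be the set of characters above $\chi$. Then $e_X$ is the sum of the
central idempotents of the constituents of $\tilde\chi|_G$. By \eqref{eq2}, it
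acts on $K_\fl P$ as $e_\chi$. Therefore
\[
Q(X,\tilde\fl)\cong\Ind_G^{\tG}\bigl(\cO\otimes L/L'\bigr).
\]
So the length and exponent of $Q(X,\tilde\fl)$ are those of $L/L'$, multiplied
by constants depending only on $\ell$.

The character $\widetilde\Gamma_f$ is rational-valued, because all multiples of
$f$ by elements of $\F_p^\times$ are $\tG$-conjugate. Let
$\sigma\in\Sigma_\ell$. By transport of structure,
$Q(X,\sigma^{-1}\tilde\fl)$ and $Q(X^\sigma,\tilde\fl)$ have the same length
and exponent. Projective modules are determined by their characters, so the
equivalence $\Psi$ of Lemma~\ref{morita} fixes $\widetilde P$ up to
isomorphism. It therefore sends $Q(X,\tilde\fl)$ to $Q(X^\sigma,\tilde\fl)$,
and these two modules also have the same length and exponent. The transitivity
of $\Sigma_\ell$ completes the proof.
\end{proof}

\section{The defining characteristic}\label{sec4}

At the primes above $p$ the composition factors of the reduction of $V$ vary
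with the prime, and the preceding argument is not available. We use $\Theta$
instead.

We need the following standard fact. Every simple $\overline{\F}_pG$-module $S$
is the restriction of a simple rational $\bG$-module (Steinberg). Comparison of
highest weights shows that the twist of this $\bG$-module by $\iota$ is its
dual. So $S$ carries a non-degenerate form $b_S$ with
\begin{equation}\label{eq4}
b_S(xv,\alpha(x)w)=b_S(v,w)\qquad\text{for all }x\in\bG .
\end{equation}

\begin{prop}\label{pp}
There is an integer $d_p$ such that, for every prime $\fp$ of $K$ above $p$,
some lattice $L_\fp\subseteq V_\fp$ satisfies $v_\fp(\fd(L_\fp))=d_p$.
\end{prop}

\begin{proof}
Let $\zeta$ generate the group of roots of unity of $p$-power order in $K$, and
put $\pi=\zeta-\zeta^{-1}$. This is a uniformizer at every $\fp$, and
$\tau(\pi)=-\pi$. The automorphism $\tau$ fixes $\fp$ and acts trivially on its
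residue field.

Let $\omega=\pm1$ be the scalar by which $y^2$ acts on $V$. With $\varepsilon$
as in Proposition~\ref{normal}(b), choose $j\in\{0,1\}$ such that
$(-1)^j\varepsilon=\omega$. Note that $j$ does not depend on $\fp$. In this
proof, duals are taken with respect to $B'=\pi^jB$.

Since $c$ and $c'$ are units, $\Theta$-stable lattices exist and their duals
are $\Theta$-stable. Let $L$ be maximal among the $\Theta$-stable lattices with
$L\subseteq L^\#$. Then $\pi L^\#\subseteq L$. Otherwise, take $k\geq2$ minimal
with $\pi^kL^\#\subseteq L$; the lattice $L+\pi^{k-1}L^\#$ would contradict
maximality.

Thus $D=L^\#/L$ is a vector space over the residue field. On it $\Theta$ acts
linearly, and $\pi B'$ induces a non-degenerate form $b$. By maximality, $D$
has no non-zero totally isotropic subspace stable under $G$ and $\Theta$. So
every such stable subspace is non-degenerate and has a stable complement. Hence
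$D$ is semisimple under $\langle G,\Theta\rangle$, and by Clifford's theorem
also under $G$. By the choice of $j$,
\begin{equation}\label{eq5}
b(\Theta v,\Theta w)=(-1)^{j+1}\bar c'\,b(v,w)=-\omega\bar c\,b(v,w),
\end{equation}
where bars denote residues.

Extend scalars to $\overline{\F}_p$, and write
$D=\bigoplus_SS\otimes M_S$ with $S$ simple and pairwise non-isomorphic. By
\eqref{eq4}, $b$ is an orthogonal sum of forms $b_S\otimes\beta_S$, with
$\beta_S$ non-degenerate. Since $\Theta$ and $y$ induce the same automorphism
of $G$, the operator $\Theta$ acts on $S\otimes M_S$ as $y\otimes\vartheta_S$
for some $\vartheta_S$. From $\Theta^2=c$ we get
$\vartheta_S^2=\omega\bar c$. Since $\alpha(y)=y$, the element $y$ preserves
$b_S$, and so \eqref{eq5} gives
\[
\beta_S(\vartheta_Sv,\vartheta_Sw)=-\omega\bar c\,\beta_S(v,w).
\]
These two relations give two expressions for $(\det\vartheta_S)^2$:
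\[
(\omega\bar c)^{\dim M_S}=(-\omega\bar c)^{\dim M_S}.
\]
As $p$ is odd, $\dim M_S$ is even.

Thus all multiplicities in $D$ are even. The residue field is a splitting field
for $G/Z$, so $D$ has a $G$-submodule of dimension $\frac12\dim D$. Let $L_\fp$
be its preimage in $L^\#$. The Gram determinant of $L_\fp$ for $B'$ has
valuation $\dim D-2\cdot\frac12\dim D=0$. For $B$ it therefore has valuation
$d_p=-jd$.
\end{proof}

\section{The determinant of the form}\label{sec5}

For $u,u'\in K^\times$, write $u\approx u'$ if the ideal $(u/u')$ is an
invariant ideal times the square of a principal ideal. Thus squares, roots of
unity and rational numbers are $\approx1$. The Gram determinant $\det B$ is
well defined up to squares.

\begin{lem}\label{torus}
The form $B$ is non-degenerate on the space $V^U$ of $U$-fixed vectors. We have
$\det B\approx\det(B|_{V^U})$ and $d\equiv\dim V^U\pmod 2$.
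\end{lem}

\begin{proof}
Order the $\iota$-orbits of positive roots by decreasing height. Adding their
root subgroups one orbit at a time and taking $F$-fixed points, we obtain a
series $1=U_0\leq U_1\leq\cdots\leq U$. Its terms are normal in $U$ and stable
under $T$ and $\alpha$, and its factors are elementary abelian.

We claim that each factor $U_k/U_{k-1}$ is inverted by some $t\in T\cap G_0$.
Write $j'=n+1-j$, and let the root in position $(j_1,j_2)$ belong to the orbit
in question.

Suppose first that $j_2\neq j_1'$. Choose $j\in\{j_1,j_2\}$ with $j\neq j'$.
Let $t$ have entries $-1$ at $j$ and $j'$, and $1$ elsewhere. Then both roots
of the orbit take the value $-1$ at $t$.

Now suppose that $j_2=j_1'$. Choose the entries of $t$ at $j_1,j_1'$ to be
$-1,1$ in the linear case, and $u,u^{-q}$ with $u^{q+1}=-1$ in the unitary
case. Since $n\geq3$, the other entries can be chosen so that $t\in G_0$. This
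proves the claim.

For a non-trivial character $\xi$ of $U_k/U_{k-1}$, let $V_{k,\xi}$ be the
$\xi$-eigenspace in $V^{U_{k-1}}$. Then $V$ is the direct sum of $V^U$ and the
spaces $V_{k,\xi}$. The form $B$ pairs $V^U$ with itself, and $V_{k,\xi}$ with
$V_{k,\xi^*}$, where $\xi^*=\xi^{-1}\circ\alpha^{-1}$. All other pairings
vanish.

The group $T$ permutes the spaces $V_{k,\xi}$. Choose a basis for one space in
each $T$-orbit, and transport it to the others by elements of $T$. Let
$\Delta_{k,\xi}$ be the determinant of the pairing of $V_{k,\xi}$ with
$V_{k,\xi^*}$. We have $B(tv,\alpha(t)w)=B(v,w)$, and an element of $T$
stabilizing one of our spaces acts on it with determinant a root of unity.
Hence, up to roots of unity, $\Delta_{k,\xi}$ is constant on $T$-orbits.

By the claim, every $T$-orbit is stable under $\xi\mapsto\xi^{-1}$. As $p$ is
odd, this involution has no fixed point, so every orbit has even size. Hence
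$\prod\Delta_{k,\xi}\approx1$ and $\sum\dim V_{k,\xi}$ is even.
\end{proof}

\begin{prop}\label{det}
If $d$ is even, then $\det B\approx1$.
\end{prop}

\begin{proof}
By Lemma~\ref{torus} we may assume that $V^U\neq0$, and $\dim V^U$ is even. Let
$e_U$ be the idempotent of the trivial character of $U$. For a monomial matrix
$x\in G$, let $[x]$ be the operator $e_Uxe_U$ on $V^U$. Let $\cW$ be the Weyl
group of $G$. We have $[x][x']=[xx']$ whenever the lengths in $\cW$ add.

Write $V^U=\bigoplus_\theta V_\theta$, where $\theta$ runs over a $\cW$-orbit
in $\Irr(T)$. We use the following description of the principal series
\cite{HL}, \cite[Chapter~10]{Carter}. The stabilizer of $\theta$ is
$R_\theta\rtimes C_\theta$. Here $R_\theta$ is a reflection group with root
system $\Phi_\theta$, and $C_\theta$ is the stabilizer of $\Phi_\theta^+$.
\begin{itemize}
\item[(i)] For a simple reflection $s\in\cW$, the eigenvalues of $[\dot s]$ are
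roots of unity times powers of $\sqrt q$.
\item[(ii)] Let $s$ run over the Coxeter generators of $R_\theta$. Suitable
multiples $T_s$ of the operators $[\dot s]$ make $V_\theta$ a module for an
Iwahori--Hecke algebra $\cH_\theta$ of $R_\theta$. We have
$(T_s-q_s)(T_s+1)=0$, where $q_s>1$ is a power of $q$.
\item[(iii)] Suppose that $w\in\cW$ maps $\Phi_\theta^+$ into the positive
roots. Then $[\dot w]$ maps $V_\theta$ onto $V_{w\theta}$ and conjugates
$\cH_\theta$ to $\cH_{w\theta}$. Moreover, $[\dot w^{-1}][\dot w]$ acts on
$V_\theta$ as a root of unity times a power of $q$.
\item[(iv)] $V_\theta$ is absolutely simple under $\cH_\theta$ together with
the operators $[\dot w]$, $w\in C_\theta$.
\end{itemize}
The multiples in (ii) are defined over $K$, because the two roots of the
quadratic relation have rational ratio different from $-1$.

In our case $R_\theta$ is a product of groups of types $A$ and $B$. It is the
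full stabilizer of an extension $\tilde\theta$ of $\theta$ to $\tT$. So
$w\mapsto w\tilde\theta/\tilde\theta$ embeds $C_\theta$ in the cyclic group
$\Irr(\tT/T)$. The algebra $\cH_\theta$ is defined and split over $\Q$. Each of
its simple modules has a non-degenerate rational form for which the $T_s$ are
self-adjoint; see \cite{GP}. By (iii), (iv) and Clifford theory for the cyclic
group $C_\theta$, each $V_\theta$ is a multiplicity-free $\cH_\theta$-module.
Furthermore, the simple summands $E$ of all the $V_\theta$ are permuted
transitively by operators as in (iii).

Let $x_0$ represent the longest element of $\cW$, and put
$B_2(v,w)=B(v,[x_0]w)$ on $V^U$. By (i), $\det[x_0]\approx1$, so
$\det B_2\approx\det(B|_{V^U})$. The braid relations give
$[x][x_0]=[x_0][x_0^{-1}xx_0]$ for all monomial $x$. Hence the adjoint of $[x]$
with respect to $B_2$ is $[x^\dagger]$, where
\[
x^\dagger=x_0^{-1}\alpha(x)^{-1}x_0 .
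\]
We have $t^\dagger=t$ for $t\in T$, and $x^\dagger\in x^{-1}T$ in general.

It follows that the $V_\theta$ are mutually orthogonal, and that the adjoint of
$T_s$ is $T_s$ times a root of unity. This root of unity is $1$, because the
adjoint has the same eigenvalues as $T_s$, and these lie in $\{q_s,-1\}$. So
the summands $E$ are mutually orthogonal as well.

On one summand $E$, Schur's lemma shows that $B_2$ is a scalar $u$ times a
rational form. Thus $\det(B_2|_E)\approx u^{\dim E}$. By (iii), the operators
permuting the summands multiply $B_2$ by scalars $\approx1$, so the same
formula holds for every summand. Altogether
$\det B_2\approx u^{\dim V^U}\approx1$.
\end{proof}

\begin{thm}\label{main}
Let $q$ be odd and $n\geq3$. Let $\SL_n(q)\leq G\leq\GL_n(q)$ or
$\SU_n(q)\leq G\leq\GU_n(q)$, let $Z$ be a central subgroup of $G$, and let $g$
be the exponent of $G/Z$. Then every complex representation of $G/Z$ is
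equivalent to a representation by matrices over $\Z[\zeta_g]$.
\end{thm}

\begin{proof}
It is enough to find a free lattice in the module $V$ considered above. Take
the local lattices of Propositions~\ref{ell} and~\ref{pp}. For
$\fl\nmid|G|$ the lattices in $V_\fl$ are all multiples of one another, and
$L_\fl$ is the self-dual one. So the $L_\fl$ agree at almost all primes with
the completions of any fixed lattice in $V$. Hence they are the completions of
a lattice $L\subseteq V$. By construction, $\fd(L)$ is invariant.

By Steinitz's theorem, $L=\fa v_1\oplus Ov_2\oplus\cdots\oplus Ov_d$ for a
basis $v_1,\ldots,v_d$ of $V$ and a fractional ideal $\fa$. Then
\[
\fd(L)=\fa^2\det\bigl(B(v_j,v_k)\bigr).
\]

Suppose that $d$ is even. By Proposition~\ref{det}, there is $u\in K^\times$
such that $(u\fa)^2$ is invariant. Then $u\fa$ is invariant, hence principal,
and $L$ is free.

Suppose that $d$ is odd. Since $\fd(L)$ is principal, so is $\fa^2$. The
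lattice $\fa L$ has Steinitz class $\fa^{d+1}$, which is trivial. So $\fa L$ is
free.
\end{proof}

\begin{rem}\label{final}
That $q$ is odd is used three times: $\dim W$ is odd in
Proposition~\ref{normal}, the sign in \eqref{eq5} is non-trivial, and the torus
orbits in Lemma~\ref{torus} have even size. The restriction to type $A$ is used
above all in Theorem~\ref{mult} and Lemma~\ref{morita}. In other types, an
irreducible character may occur with even multiplicity in all the generalized
Gelfand--Graev characters attached to its wave front set. A different
normalization of $B$ would then be required.
\end{rem}

\end{document}
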